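\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Homeo{\operatorname{Homeo}}
\newcommand\PL{\operatorname{PL}}
\newcommand\Split{\operatorname{Split}}
\newcommand\R{\mathbf{R}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\K{\mathbf{K}}
\newcommand\T{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}

\title{Coherent actions and embeddings in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group acting coherently on an interval embeds in Thompson's group $F$ if and only if its action is topologically conjugate to that of a subgroup of $F$.
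We then construct a $4$-generated coherent group of piecewise linear homeomorphisms which contains no $F$-obstruction and does not embed in $F$.
This disproves a conjecture of Hyde and Moore.
We also determine exactly which Bieri--Strebel groups on a compact interval embed in $F$, answering a question of Belk, Hyde and Moore.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a compact interval. Following Lodha \cite{Lodha}, we call an action $G<\Homeo^+(I)$ \emph{coherent} when:
\begin{enumerate}
\item Every orbit in the interior of $I$ is dense.
\item Both groups of germs at the endpoints are solvable.
\item For each endpoint, some element moves every interior point close to it and is the identity near the other endpoint.
\end{enumerate}

Lodha proved that such a group does not embed in Thompson's group $F$ if its orbit equivalence relation is nonamenable for the Lebesgue measure.
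For finitely generated groups he found two more obstructions: a group of germs that is nonabelian or of rank at least two, and an element with infinitely many components of support.
All three, without finite generation, follow from an exact criterion.

\begin{thm}\label{conjugacy}
Let $G<\Homeo^+(I)$ be coherent. Then $G$ embeds in $F$ if and only if there is an increasing homeomorphism $h:[0,1]\to I$ with $h^{-1}Gh\leq F$.
\end{thm}

It was known that an embedding yields a semiconjugacy; see \cite[Section 5]{Lodha}, \cite[Theorem 2]{HM} and \cite{BMRT}, and see \cite{HSZ} for embeddings in Thompson's group $V$.
What Theorem \ref{conjugacy} adds is the elementary passage to a conjugacy.
It is the starting point for our two main applications.

Hyde and Moore \cite{HM} introduced \emph{$F$-obstructions}. These are pairs of piecewise linear homeomorphisms that induce a circle homeomorphism with irrational rotation number (see Section \ref{prelim}).
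They proved that a group containing one does not embed in $F$.
This recovers Lodha's theorem on Stein's groups, and it also applies to Cleary's golden ratio group $F_\tau$.
They proposed that there is no other obstacle.

\begin{conj}[Hyde--Moore {\cite[Conjecture 1]{HM}}]\label{HMconj}
A finitely generated subgroup of $\PL^+([0,1])$ with no $F$-obstruction embeds in $F$.
\end{conj}

We show that this is false, already for coherent actions.

\begin{thm}\label{main1}
There is a $4$-generated subgroup $G<F_\tau$ which contains no $F$-obstruction and does not embed in $F$.
The support of $G$ is an interval, on whose closure $G$ acts coherently.
\end{thm}

The one-sided groups of germs of this group are cyclic, and its orbit relation lies in that of a metabelian group.
So it also escapes the three criteria of \cite{Lodha}.

The second application concerns the Bieri--Strebel groups $G(I;A,P)$.
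Lodha excluded an embedding in $F$ when $P$ has rank at least two, and $F$-obstructions exclude it when $A$ has rank at least two.
Belk, Hyde and Moore \cite{BHM} excluded $P=\langle 3/2\rangle$ by exhibiting an irrational rotation number.
They asked for which rational $q$ the group $F_q=G([0,1];\Z[q,q^{-1}],\langle q\rangle)$ embeds in $F$.
We settle the whole family.

\begin{thm}\label{main2}
Let $I$ be a compact interval, $P$ a nontrivial subgroup of $\R_+^*$, and $A$ a nonzero $\Z[P]$-submodule of $\R$.
Then $G(I;A,P)$ embeds in $F$ if and only if $P=\langle m\rangle$ and $A=c\,\Z[1/m]$ for an integer $m\geq 2$ and a real number $c$.
\end{thm}

\begin{cor}
For a rational $q>1$, the group $F_q$ embeds in $F$ if and only if $q$ is an integer.
\end{cor}

The construction behind Theorem \ref{main1} is modelled on Dehn--Goodman--Fried surgery on the suspension flow of a toral automorphism.
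We perform two surgeries of opposite signs, as in work of Bonatti and Iakovoglou \cite{BI}.
An $F$-obstruction then behaves like a genus one Birkhoff section with a single uncontrolled boundary component, and the two surgeries force opposite signs on that component.
The parallelograms in Section \ref{fluxsec} are Fried's pairs of pants \cite{Fried}, and the identity proved there is a form of the linking equation for partial sections (see \cite{ABM}).
Our proofs use no results about flows.

We leave two related problems open.
Our group contains $F$, so it does not answer Brin's question \cite{HM} whether a finitely generated subgroup of $\PL^+([0,1])$ must contain $F$ or embed in $F$.
We also do not decide the variant of Conjecture \ref{HMconj} in which $F$-obstructions are forbidden among all piecewise-$G$ maps.

\section{Preliminaries}\label{prelim}

Groups act on the left, and piecewise linear maps have finitely many breakpoints.
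The \emph{support} of a homeomorphism or of a group is the open set of points that it moves, and an \emph{orbital} is a component of the support.
For $G<\Homeo^+(I)$, the \emph{split group} $\Split(G)$ of Bleak \cite{Bleak} consists of the homeomorphisms that agree with an element of $G$ on each piece of a finite subdivision of $I$ into intervals.

A \emph{standard} interval is an interval $[k2^{-n},(k+1)2^{-n}]\subseteq[0,1]$ with $k,n\in\Z$.
An increasing homeomorphism of $[0,1]$ lies in $F$ exactly when there is a finite subdivision into standard intervals, each of which it maps affinely onto a standard interval \cite{CFP}.

The Bieri--Strebel group $G(I;A,P)$ consists of the piecewise linear homeomorphisms of $\R$ with support in $I$, slopes in $P$ and breakpoints in $A$ \cite{BS}.
Given $\lambda>1$, $x<y$ and $0<(\lambda+1)b\leq y-x$, let $\beta_{x,y,b}$ be the homeomorphism with support $(x,y)$ that has slope $\lambda$ on $[x,x+b]$, slope $1/\lambda$ on $[y-\lambda b,y]$, and is the translation by $(\lambda-1)b$ in between.
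It lies in $G(I;A,P)$ if $\lambda\in P$, $b\in A$ and $x,y\in A\cap I$.
Cleary's group is $F_\tau=G([0,1];\Z[\tau],\langle\tau\rangle)$, where $\tau=(1+\sqrt5)/2$.

An action is \emph{locally minimal} if, for every open interval $U$, the elements supported in $U$ act minimally on $U$.
We use two results from \cite{Lodha}. The second is a form of Higman's simplicity criterion.

\begin{prop}[{\cite[Proposition 4.1 and Lemma 3.2]{Lodha}}]\label{lodha}
\leavevmode
\begin{enumerate}
\item Coherent actions are locally minimal.
\item Let $H$ be a group of compactly supported homeomorphisms of an open interval. If $H$ can map any compact subinterval into any other, then $[H,H]$ is simple.
\end{enumerate}
\end{prop}

Let $G$ be locally minimal and let $U$ be an open interval.
The elements whose support has compact closure in $U$ satisfy the hypothesis of (2), as one sees by moving the two endpoints of a subinterval one at a time.
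They act minimally but not freely on $U$, so they do not all commute.
We write $G(U)$ for the commutator subgroup of the group they form.
It is simple and perfect. Being a nontrivial normal subgroup of a minimal group, it fixes no point of $U$.

We call $(f,g,s)$ a \emph{commuting triple} if $f,g$ are increasing homeomorphisms and
$$s<f(s)\leq g(s)<fg(s)=gf(s).$$
Such a triple defines a homeomorphism $R$ of the circle $(s,g(s)]$, by
$$R(x)=\begin{cases} f(x)&\text{if }f(x)\leq g(s),\\ g^{-1}f(x)&\text{otherwise.}\end{cases}$$
A pair $(f,g)$ in $\PL^+(I)$ is an \emph{$F$-obstruction} if, for some $s$, one of $(f,g,s)$ and $(f^{-1},g^{-1},s)$ is a commuting triple for which $R$ has irrational rotation number.
Hyde and Moore deduce the following from a theorem of Ghys and Sergiescu \cite{GS}.

\begin{prop}[{\cite[Section 3]{HM}}]\label{noobs}
The group $F<\PL^+([0,1])$ contains no $F$-obstruction.
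\end{prop}

We also need Denjoy's theory in the piecewise linear setting.

\begin{thm}[{\cite[Chapter VI]{Herman}}]\label{denjoy}
Let $R$ be a piecewise linear circle homeomorphism with irrational rotation number.
Let $q_n$ be the denominators of the convergents of this number, and let $V$ be the total variation of $\log R'$.
Then $R$ is topologically conjugate to a rotation, and $|\log (R^{q_n})'|\leq V$.
\end{thm}

Let $U_n(x)$ be the open arc around $x$ with endpoints $R^{\pm q_{n-1}}(x)$.
For large $n$, the conjugacy to a rotation shows that $R^{q_n}(x)\in U_n(x)$, and that the arcs $R^m(U_n(x))$, $0\leq m<q_n$, cover every point once or twice.
It also shows that their lengths tend to $0$ uniformly.
In particular,
\begin{equation}\label{distortion}
\log (R^m)'\text{ varies by at most $2V$ on }U_n(x)\qquad\text{for }0\leq m\leq q_n.
\end{equation}

\section{Conjugating coherent actions into $F$}

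This section proves the following statement, which contains Theorem \ref{conjugacy}.

\begin{prop}\label{conjprop}
Let $G<\Homeo^+(I)$ be locally minimal. If $G$ embeds in $F$, then $h^{-1}Gh\leq F$ for some increasing homeomorphism $h:[0,1]\to I$.
\end{prop}

We start from the semiconjugacy mentioned in the introduction.
We include a short proof that needs no finiteness assumption.

\begin{lem}\label{semiconj}
Under the same hypotheses, there are an embedding $\phi:G\to F$ and a continuous nondecreasing surjection $\psi:[0,1]\to I$ such that $\psi\circ\phi(g)=g\circ\psi$ for all $g\in G$.
\end{lem}

\begin{proof}
Fix an embedding $\phi$ and write $I=[a,b]$.

Suppose that a perfect subgroup of $F$ commutes with $f\in F$.
It preserves each of the finitely many orbitals of $f$, and its elements have slope $1$ at the left end of such an orbital.
Since they commute with $f$, they are trivial on the whole orbital.
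Hence the supports $W_t^-$ of $\phi(G((a,t)))$ and $W_t^+$ of $\phi(G((t,b)))$ are disjoint, for each $t\in(a,b)$.

The simple group $\phi(G((a,b)))$ acts faithfully on each of its orbitals.
So it has only finitely many, and $\phi(G)$ preserves each of them. Let $W$ be one.
Every point of $W$ lies in $W_t^-$ for $t$ near $b$, and in $W_t^+$ for $t$ near $a$.
Thus
$$\psi(y)=\inf\{t\mid y\in W_t^-\}$$
defines an equivariant map $W\to(a,b)$.

If $t_1<t_2$, then $G((a,t_2))$ can move any compact subinterval of $(a,b)$ into $(t_1,b)$.
So $G((a,t_2))$ and $G((t_1,b))$ generate $G((a,b))$, and $W\subseteq W_{t_2}^-\cup W_{t_1}^+$.
It follows that
$$\{\psi<t\}=W\cap\bigcup_{r<t}W_r^-,\qquad \{\psi>t\}=W\cap\bigcup_{r>t}W_r^+.$$
Hence $\psi$ is continuous. Its image is an invariant interval, so it is onto $(a,b)$.

Suppose that $y_1<y<y_2$ and $\psi(y_1),\psi(y_2)<t<\psi(y)$.
Then $\phi(G((t,b)))$ fixes $y_1$ and $y_2$.
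So the maximum of $\psi$ on $[y_1,y_2]$ is a fixed point of $G((t,b))$ in $(t,b)$, which is impossible.
The reverse inequalities are excluded in the same way, so $\psi$ is monotone.
After conjugating $\phi$ by $x\mapsto 1-x$ if necessary, $\psi$ is nondecreasing.
Extend it by the constants $a$ and $b$ on the two sides of $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conjprop}]
A \emph{tile} is a nondegenerate interval $\psi(Q)$ with $Q$ standard.
By uniform continuity, only finitely many standard intervals have an image longer than a given positive number.

Given a tile $T$, let $Q$ be a shortest standard interval with $\psi(Q)=T$.
The images of the halves of $Q$ are two tiles that subdivide $T$, and every tile properly contained in $T$ lies in one of them.
So the tiles form a rooted binary tree under inclusion, and their lengths tend to $0$ with their depth.
Therefore there is an increasing homeomorphism $h:[0,1]\to I$ that maps the standard intervals bijectively to the tiles.

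Let $g\in G$. Subdivide $[0,1]$ into standard intervals $Q$ that $\phi(g)$ maps affinely onto standard intervals.
Whenever $\psi(Q)$ is a tile, $g$ maps it onto a tile and induces a bijection between their subtiles.
So $h^{-1}gh$ maps $h^{-1}(\psi(Q))$ onto a standard interval and respects all successive bisections. It is therefore affine there.
These intervals cover $[0,1]$, so $h^{-1}gh\in F$.
\end{proof}

The rescaling in the next proof also appears in \cite[Section 3]{Golan}.

\begin{cor}\label{split}
Let $G<\PL^+(I)$ be coherent. If $\Split(G)$ contains an $F$-obstruction, then $G$ does not embed in $F$.
\end{cor}

\begin{proof}
Otherwise Proposition \ref{conjprop} conjugates the obstruction to one in $\Split(F)$.
The affine pieces of its two maps have the form $2^kx+d$ with $d$ dyadic, so their breakpoints are rational.
Choose an integer $N\geq1$ that clears the denominators of these breakpoints, and choose $2^l\geq N$.
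Conjugate both maps by $x\mapsto Nx/2^l$ and extend them by the identity.
This gives an $F$-obstruction in $F$, contrary to Proposition \ref{noobs}.
\end{proof}

\section{A twisted subgroup of Cleary's group}\label{twisted}

We now define a group that has no $F$-obstruction, although its split group has many.
Put
$$\epsilon=\tau^3=2+\sqrt5,\qquad \lambda=\epsilon^2=1+4\epsilon,\qquad \Lambda=\Z[\epsilon],\qquad \K=\Q(\sqrt5).$$
For $p\in\K$, let $\bar p$ be its Galois conjugate and let $\hat p=(p,\bar p)\in\R^2$.
Thus $\bar\epsilon=-1/\epsilon$ and $\bar\lambda=1/\lambda$.
The points $\hat p$ with $p\in\Lambda$ form a lattice, and $|p\bar p|\geq1$ for nonzero $p\in\Lambda$.
Set $\sigma(p)=1$ if $\bar p>0$, and $\sigma(p)=0$ otherwise.

Write $p\in\Lambda$ as $i(p)+j(p)\epsilon$ with integers $i(p),j(p)$.
The \emph{type} of $p$ is the pair $(i(p),j(p))$ modulo $4$.
Multiplication by $\epsilon$ exchanges the two coordinates of the type, and
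\begin{equation}\label{icoord}
i(p)=\frac{\epsilon\bar p+p/\epsilon}{\epsilon+1/\epsilon}.
\end{equation}

Let $\Gamma$ be the group of maps $\gamma(x)=\lambda^kx+a$ with $k\in\Z$ and $a\in4\Lambda$.
It preserves $\Lambda$ and preserves types.
We put $k(\gamma)=k$ and $\Delta(\gamma)=-\lambda^k\bar a\in4\Lambda$, and we let $\gamma$ act on the plane by
$$\hat\gamma(x,y)=\bigl(\gamma(x),\ \lambda^{-k}(y-\Delta(\gamma))\bigr).$$
Then $\hat\gamma(\hat p)=\widehat{\gamma(p)}$, so $\sigma(\gamma(p))=1$ exactly when $\bar p>\Delta(\gamma)$.
In particular, a bounded interval contains only finitely many $p\in\Lambda$ with $\sigma(\gamma(p))\neq\sigma(p)$.

Let $C_1$ and $C_2$ be the sets of points of types $(1,3)$ and $(3,1)$.
Define $\theta:\Lambda\to\Z$ to be $2\sigma$ on $C_1$, to be $-2\sigma$ on $C_2$, and to be $0$ elsewhere.
If the affine pieces of $g$ lie in $\Gamma$, let $J(g,p)=k(\gamma_+)-k(\gamma_-)$, where $\gamma_+$ and $\gamma_-$ are its right and left germs at $p$.

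Let $\T$ be the set of $g\in\PL^+([0,4])$, with affine pieces in $\Gamma$ and breakpoints in $\Lambda$, such that for $p\in\Lambda\cap(0,4)$,
\begin{equation}\label{twist}
J(g,p)=\theta(g(p))-\theta(p)\quad\text{whenever }i(p)\equiv1\text{ or }j(p)\equiv1\pmod4.
\end{equation}
By the chain rule, $\T$ is a group.
Since $4/\epsilon<1$, the map $x\mapsto x/\epsilon$ conjugates $\T$ into $F_\tau$.
Let $G_0=G([0,4];4\Lambda,\langle\lambda\rangle)$. The affine pieces of its elements also lie in $\Gamma$.

Theorem \ref{main1} rests on two propositions.

\begin{prop}\label{noobsT}
The group $\T$ contains no $F$-obstruction.
\end{prop}

\begin{prop}\label{approx}
For each $g\in G_0$ there are $g^+,g^-\in\T$, with the same support as $g$, such that $g\in\Split(\langle g^+,g^-\rangle)$.
\end{prop}

We prove the second here and the first in the next section.
The idea is to correct $g$ near the finitely many points where \eqref{twist} fails.
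Let $w$ be the homeomorphism of $\R$ with support $(0,\lambda+1)$ given by
$$w(z)=z/\lambda\ \text{ on }[0,\lambda],\qquad w(z)=\lambda z-\lambda^2+1\ \text{ on }[\lambda,\lambda+1].$$
For $p\in C_1$ we allow the units $u=\pm\lambda^{-N}$, and for $p\in C_2$ the units $u=\pm\epsilon\lambda^{-N}$.
Define $w_{p,u}$ by $w_{p,u}(p+uz)=p+uw(z)$. Its affine pieces lie in $\Gamma$.

\begin{lem}\label{gadget}
The map $w_{p,u}$ fixes $p$, and $J(w_{p,u},p)=\pm1$. Moreover, each of its powers has the following properties.
\begin{enumerate}
\item Its breakpoints other than $p$ lie in $\Lambda$, and their types have no coordinate equal to $1$.
\item It preserves the sign of $\bar r-\bar p$ for every $r\in C_1\cup C_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. Since types are preserved, it suffices to check (1) and (2) for $w_{p,u}$ itself.
Its other breakpoints are $p+u\lambda$ and $p+u(\lambda+1)$.
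Their types are among $(0,3)$, $(2,3)$, $(3,3)$ if $p\in C_1$, and among $(3,0)$, $(3,2)$, $(3,3)$ if $p\in C_2$. This proves (1).

Suppose that $z\in\Lambda$ and that $\bar z$ and $\overline{w(z)}$ have opposite signs.
Then $z\in[\lambda,\lambda+1]$ and $\overline{w(z)}=\bar z/\lambda+1-\lambda^{-2}$.
This forces $0<\overline{w(z)}<1$.
As $1\leq w(z)\leq\lambda+1$, formula \eqref{icoord} gives $0<i(w(z))<2$.
Hence $i(z)\equiv i(w(z))=1\pmod 4$.
It follows that $i(p+uz)$ is even if $p\in C_1$, and that $j(p+uz)$ is even if $p\in C_2$.
In either case $p+uz\notin C_1\cup C_2$, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Let $Z$ be the finite set of $p\in\Lambda\cap(0,4)$ with $\theta(g(p))\neq\theta(p)$.
If $p\in Z$, then $p\in C_1\cup C_2$ and $g(p)\neq p$, and $g$ agrees near $p$ with some $\gamma_p\in\Gamma$.
Define
$$g^{\pm}=g\circ\prod_{p\in Z}w_{p,u_p}^{m_p}.$$
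Here the allowed unit $u_p$ is very small and has the sign $\pm$, and $m_p$ is chosen so that $J(w_{p,u_p}^{m_p},p)=\theta(g(p))-\theta(p)$.

The support $X_p^\pm$ of $w_{p,u_p}$ is a short interval with endpoint $p$.
We may assume that all these intervals are disjoint, that $g=\gamma_p$ near the closure of $X_p^\pm$, and that $g$ moves $X_p^\pm$ off itself.
Then $g^+$ and $g^-$ have the same support as $g$.
Also $g=g^+$ outside $\bigcup X_p^+$ and $g=g^-$ outside $\bigcup X_p^-$, so $g\in\Split(\langle g^+,g^-\rangle)$.

It remains to check \eqref{twist} for $g^\pm$ at a point $r$ whose type has a coordinate $1$.
For $r\in Z$ it holds by the choice of $m_r$.
Otherwise $J(g^\pm,r)=0$, by Lemma \ref{gadget}(1), and we need $\theta(g^\pm(r))=\theta(r)$.
This is clear unless $r\in C_1\cup C_2$ and $r$ lies in some $X_p^\pm$.

In that case let $r_1=w_{p,u_p}^{m_p}(r)$.
Both $r-p$ and $r_1-p$ are nonzero elements of $\Lambda$ of absolute value at most $(\lambda+1)|u_p|$.
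So their conjugates have absolute value at least $1/((\lambda+1)|u_p|)$, and by Lemma \ref{gadget}(2) these conjugates have the same sign.
For small $u_p$ this lower bound exceeds both $|\bar p|$ and $|\bar p-\Delta(\gamma_p)|$.
Then $\bar r>0$ if and only if $\bar r_1>\Delta(\gamma_p)$.
That is, $\sigma(r)=\sigma(\gamma_p(r_1))=\sigma(g^\pm(r))$, as required.
\end{proof}

\section{The flux of a commuting triple}\label{fluxsec}

This section is devoted to Proposition \ref{noobsT}.
Fix a commuting triple $(f,g,s)$ with $f,g\in\T$. Put $t=g(s)$, and let $R$ be the associated map of $(s,t]$.
For each coset $O$ of $4\Lambda$ in $\Lambda$, the map $R$ permutes $O\cap(s,t]$.
The \emph{flux} of $O$ is the finite sum
$$\Phi(O)=\sum_{r\in O\cap(s,t]}\bigl(\sigma(R(r))-\sigma(r)\bigr).$$

\begin{lem}\label{drift}
If $R$ has irrational rotation number, then the fluxes $\Phi(O)$ are all positive or all negative.
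\end{lem}

\begin{lem}\label{balance}
The product of $\Phi(C_1+1)+\Phi(C_1-1)$ and $\Phi(C_2+\epsilon)+\Phi(C_2-\epsilon)$ is at most $0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{noobsT}]
By Lemmas \ref{drift} and \ref{balance}, no commuting triple in $\T$ has irrational rotation number.
\end{proof}

\begin{proof}[Proof of Lemma \ref{drift}]
The left germ of $R^m$ at $x\in(s,t]$ is an element $\gamma\in\Gamma$.
Let $D_m(x)$ be its slope and let $\Delta_m(x)=\Delta(\gamma)$.
Composing the maps $\hat\gamma$ gives
$$\Delta_m(x)=\sum_{l=0}^{m-1}D_l(x)\,\Delta_1(R^l(x)).$$
Put $S_n(x)=\sum_{m=0}^{q_n-1}D_m(x)$.
We write $\asymp$ for equality up to a positive factor bounded above and below in terms of $R$ alone.
By \eqref{distortion} and the covering property of the arcs,
\begin{equation}\label{sizes}
D_m(x)\asymp\frac{|R^m(U_n(x))|}{|U_n(x)|}\quad(0\leq m\leq q_n),\qquad S_n(x)\asymp\frac1{|U_n(x)|}.
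\end{equation}
In particular $S_n\to\infty$ uniformly.

\medskip
\textbf{Claim}: The ratio $\Delta_{q_n}/S_n$ converges uniformly to the mean value $c$ of $\Delta_1$.

\medskip
Take any sequence of points $x_n$, and consider the probability measures
$$\nu_n=\frac1{S_n(x_n)}\sum_{m=0}^{q_n-1}D_m(x_n)\,\delta_{R^m(x_n)}.$$
Since $\Delta_1$ is a step function, it suffices to show that every weak limit point $\nu$ of $(\nu_n)$ is the normalised Lebesgue measure.

By \eqref{sizes}, the mass at $R^m(x_n)$ is comparable to the length of $R^m(U_n(x_n))$.
These arcs are short and cover each point at most twice, so $\nu$ has a bounded density $\omega$.
For a continuous function $\xi$ on the circle,
$$\int(\xi\circ R)D_1\,d\nu_n-\int\xi\,d\nu_n=\frac{D_{q_n}(x_n)\,\xi(R^{q_n}(x_n))-\xi(x_n)}{S_n(x_n)}\longrightarrow0,$$
by Theorem \ref{denjoy}.
As $\nu$ has no atoms, we may pass to the limit. A change of variables then gives $\omega\circ R=\omega$ almost everywhere.

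Let $x$ be a Lebesgue point of $\omega$.
The mean of $|\omega-\omega(x)|$ over $U_n(x)$ tends to $0$.
By invariance and \eqref{distortion}, the same holds over the arcs $R^m(U_n(x))$, uniformly in $m<q_n$.
They cover each point once or twice, so $\omega$ is constant. The claim follows.

\medskip
Next we show that $c\neq0$.
Fix $r\in\Lambda\cap(s,t)$ and put $r_n=R^{q_n}(r)\in\Lambda$.
For large $n$ we have $r_n\neq r$ and $r_n\in U_n(r)\subset(s,t)$.
Also $\bar r_n=(\bar r-\Delta_{q_n}(r))/D_{q_n}(r)$, and $D_{q_n}\asymp1$.
So for a constant $M$ independent of $n$,
$$1\leq|r_n-r|\,|\bar r_n-\bar r|\leq M\,|U_n(r)|\,\bigl(1+|\Delta_{q_n}(r)|\bigr).$$
If $c=0$, the right side tends to $0$ by the claim and \eqref{sizes}. Hence $c\neq0$.

Suppose that $c>0$, so that $\Delta_{q_n}\to+\infty$ uniformly.
Since $R$ permutes $O\cap(s,t]$, for large $n$ we have
\begin{align*}
q_n\Phi(O)&=\sum_{r\in O\cap(s,t]}\bigl(\sigma(R^{q_n}(r))-\sigma(r)\bigr)\\
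&=-\#\{r\in O\cap(s,t]\mid 0<\bar r\leq\Delta_{q_n}(r)\}.
\end{align*}
The set $O\cap(s,t)$ contains points with conjugates of either sign: add $\pm4\epsilon^{-N}$, with $N$ large, to any of its points.
So $\Phi(O)<0$ for every $O$.
If $c<0$, the same count gives $\Phi(O)>0$ for every $O$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{balance}]
Let $(C,u,e)$ be either $(C_1,1,1)$ or $(C_2,\epsilon,-1)$, so that $e=u\bar u$.
We compute $\Phi(C+u)+\Phi(C-u)$ in four steps.
Put $v=u/\lambda$, which is congruent to $u$ modulo $4\Lambda$, and let $H(x,y)=(\lambda x,y/\lambda)$.

\medskip
\textbf{Step 1: A nonnegative weight.}
For $\alpha\in C-u$, let $\Pi_\alpha$ be the parallelogram with consecutive vertices
$$\hat\alpha,\qquad\hat\alpha+\hat v,\qquad\hat\alpha+\hat v+\hat u,\qquad\hat\alpha+\hat u.$$
None of its sides is horizontal or vertical.
For $z\in\R^2$, let $\rho(z)$ be the number of $\alpha$ such that $z+(\delta,0)\in\Pi_\alpha$ for all small $\delta>0$.
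This function is invariant under translation by $\hat a$ for $a\in4\Lambda$.

The elements $v,\epsilon v$ form a basis of $\Lambda$, and $u=v+4\epsilon v$.
So the lattice points of $\Pi_\alpha$ correspond to $\alpha$, to $\alpha+v+u$, and to $\alpha+v+m\epsilon v$ for $0\leq m\leq4$.
The numbers $\bar u$ and $\bar v$ have the same sign. Hence the corners at $\alpha$ and $\alpha+v+u$ contain no horizontal direction, and contribute nothing to $\rho$.
The other two corners are $m=0$ and $m=4$, and they are the only points of $C$ in $\Pi_\alpha$.
They are opposite sectors, and exactly one contains the direction $(1,0)$.

Therefore $\rho(\hat r)=1$ for $r\in C$, and $\rho(\hat r)=0$ for $r\in\Lambda$ outside $C+\Z\epsilon u$.
The set $C+\Z\epsilon u$ is $\{i\equiv1\}$ in the first case and $\{j\equiv1\}$ in the second, and $\theta$ vanishes on it outside $C$.
So \eqref{twist} gives, for $\varphi\in\T$ and $r\in\Lambda\cap(0,4)$,
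\begin{equation}\label{weight}
e\,J(\varphi,r)\,\rho(\hat r)=2\cdot\mathbf{1}_C(r)\bigl(\sigma(\varphi(r))-\sigma(r)\bigr).
\end{equation}

Define $\rho_k$ for $k\in\Z$ by $\rho_0=0$ and $\rho_{k+1}=\rho_k+\rho\circ H^k$.
Then $\rho_k(z)$ is nondecreasing in $k$, and $\rho_{k+l}=\rho_l+\rho_k\circ H^l$.
For $r\in\Lambda$ we have $\rho_k(\hat r)=k\rho(\hat r)$.

\medskip
\textbf{Step 2: Intersection numbers.}
Boundaries of plane regions are oriented counterclockwise.
We normalise the antisymmetric intersection number of chains in general position by
$$\partial D\cdot[z_0,z_1]=\mathbf 1_D(z_1)-\mathbf 1_D(z_0).$$
Consider the locally finite chain of oriented segments
$$\zeta_u=\sum_{r\in C}\bigl([\hat r,\hat r+\hat u]+[\hat r,\hat r-\hat u]\bigr),$$
and define $\zeta_v$ in the same way. Then $H^{-1}\zeta_u=\zeta_v$.
The boundary of $\zeta_u$ has coefficient $\chi(r)$ at $\hat r$, where
$$\chi=\mathbf 1_{C+u}+\mathbf 1_{C-u}-2\cdot\mathbf 1_C.$$
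Traversing every $\Pi_\alpha$ in the order listed above produces the chain $\zeta_u-\zeta_v$.
Since $\det(\hat v,\hat u)=e(\lambda^{-1}-\lambda)$ has the sign $-e$, we obtain
\begin{equation}\label{pants}
\zeta_v-\zeta_u=e\sum_\alpha\partial\Pi_\alpha.
\end{equation}

Call a path \emph{admissible} if it consists of finitely many vertical segments and horizontal segments, the latter at heights in $4\Lambda$.
The maps $\hat\gamma$ preserve admissibility.
No endpoint of a segment of $\zeta_u$ or $\zeta_v$ has height in $4\Lambda$.
So if $L$ is admissible and $\delta>0$ is small, then $L+(\delta,0)$ is in general position with both chains, and
$$\iota(L)=(L+(\delta,0))\cdot\zeta_u$$
does not depend on $\delta$.

Let $L$ run from $z_0$ to $z_1$.
By \eqref{pants}, $\iota(HL)-\iota(L)=-e(\rho(z_1)-\rho(z_0))$.
Iterating this and using the periodicity of $\zeta_u$, we find for $\gamma\in\Gamma$ and $k=k(\gamma)$ that
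\begin{equation}\label{transport}
\iota(\hat\gamma L)=\iota(L)-e\bigl(\rho_k(z_1)-\rho_k(z_0)\bigr).
\end{equation}

\medskip
\textbf{Step 3: A cocycle.}
For $p\in\K$, let $E(p)$ be the value of $\iota$ on the path that runs horizontally from $(0,0)$ to $(p,0)$ and then vertically to $\hat p$. Put
$$B(\gamma,p)=E(\gamma(p))-E(p)+e\,\rho_{k(\gamma)}(\hat p).$$
The properties of $\rho_k$ give $B(\gamma_1\gamma_2,p)=B(\gamma_1,\gamma_2(p))+B(\gamma_2,p)$.

Let $p_0<p_1$ be points of $\K$.
For $y\in4\Lambda$, let $L_y$ be the path that runs vertically from $\hat p_0$ to $(p_0,y)$, horizontally to $(p_1,y)$, and vertically to $\hat p_1$.
Write $\Delta=\Delta(\gamma)$. Then
$$\iota(L_0)=E(p_1)-E(p_0),\qquad \iota(\hat\gamma L_\Delta)=E(\gamma(p_1))-E(\gamma(p_0)).$$
By \eqref{transport}, $B(\gamma,p_1)-B(\gamma,p_0)=\iota(L_\Delta)-\iota(L_0)$.
The chain $L_0-L_\Delta$ bounds the rectangle over $[p_0,p_1]$ between the heights $0$ and $\Delta$. It runs counterclockwise if $\Delta>0$ and clockwise if $\Delta<0$.
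Counting the endpoints of $\zeta_u$ in this rectangle, shifted slightly to the right, gives
\begin{equation}\label{stokes}
B(\gamma,p_1)-B(\gamma,p_0)=\sum_{p_0<r\leq p_1}\chi(r)\bigl(\sigma(\gamma(r))-\sigma(r)\bigr).
\end{equation}

For $\varphi\in\T$ and $p\in\K\cap(0,4)$, set $B(\varphi,p)=B(\gamma_+,p)$, where $\gamma_+$ is the right germ of $\varphi$ at $p$.
The cocycle identity still holds.
Passing from the left germ to the right germ at a breakpoint $r$ changes $B$ by $eJ(\varphi,r)\rho(\hat r)$.
By \eqref{weight}, these changes cancel exactly the terms of \eqref{stokes} with $r\in C$.
Writing $Y=(C+u)\cup(C-u)$, we conclude that
\begin{equation}\label{variation}
B(\varphi,p_1)-B(\varphi,p_0)=\sum_{r\in Y\cap(p_0,p_1]}\bigl(\sigma(\varphi(r))-\sigma(r)\bigr).
\end{equation}

\medskip
\textbf{Step 4: The commutator.}
Where $R=g^{-1}f$, we have $f(r)=g(R(r))$, and the values $R(r)$ fill $(s,f(s)]$. Hence
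\begin{equation}\label{twosums}
\begin{split}
\Phi(C+u)+\Phi(C-u)={}&\sum_{r\in Y\cap(s,g(s)]}\bigl(\sigma(f(r))-\sigma(r)\bigr)\\
&-\sum_{r\in Y\cap(s,f(s)]}\bigl(\sigma(g(r))-\sigma(r)\bigr).
\end{split}
\end{equation}
If $s\notin\K$, then $fg=gf$ near $s$, because their breakpoints lie in $\Lambda$ and distinct elements of $\Gamma$ can agree only at a point of $\K$.
Replacing $s$ by a slightly larger point of $\K$ then changes neither sum, for either choice of $C$.
So we may assume that $s\in\K$.

By \eqref{variation} and the cocycle identity, the right side of \eqref{twosums} equals
$$B(f,g(s))-B(f,s)-B(g,f(s))+B(g,s)=B(fg,s)-B(gf,s).$$
Let $\lambda^{k_1}$ and $\lambda^{k_2}$ be the right slopes of $fg$ and $gf$ at $s$.
As $fg(s)=gf(s)$, the terms involving $E$ cancel, and we are left with
$$\Phi(C+u)+\Phi(C-u)=e\bigl(\rho_{k_1}(\hat s)-\rho_{k_2}(\hat s)\bigr).$$
For both choices of $C$, the difference in parentheses is zero or has the sign of $k_1-k_2$.
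The integers $k_1,k_2$ do not depend on $C$, whereas $e$ takes opposite values. This proves the lemma.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{conjugacy}]
One implication is trivial. The other follows from Propositions \ref{lodha}(1) and \ref{conjprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We use the notation of Section \ref{twisted}.
Choose $0<x<s<y<4$ with $x,y\in4\Lambda$, and a small positive $b\in4\Lambda$. Let
$$f=\beta_{0,y,b/\epsilon},\qquad g=\beta_{x,4,b}.$$
Both lie in $G_0$.
If $b$ is small enough, then on $[s,s+2(\lambda-1)b]$ they are the translations by $(\lambda-1)b/\epsilon$ and $(\lambda-1)b$.
So $(f,g,s)$ is a commuting triple, and $R$ is a rotation with rotation number $1/\epsilon$.
Thus $(f,g)$ is an $F$-obstruction.

Apply Proposition \ref{approx} to $f$ and $g$, and put
$$G=\langle f^+,f^-,g^+,g^-\rangle\leq\T.$$
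By Proposition \ref{noobsT}, the group $G$ contains no $F$-obstruction.
On the other hand $f,g\in\Split(G)$.

We check that $G$ is coherent on $[0,4]$.
Every point of $(0,4)$ can be moved into $(s,g(s)]$ by a power of $f$ or of $g$, and $R$ has dense orbits.
Hence $\langle f,g\rangle$ acts minimally on $(0,4)$.
So does $G$, since its orbits are invariant under $\Split(G)$.
The groups of germs at $0$ and $4$ are cyclic, and $f^+$ and $g^+$ have supports $(0,y)$ and $(x,4)$.

Corollary \ref{split} now shows that $G$ does not embed in $F$.
Conjugation by $z\mapsto z/\epsilon$ carries $G$ into $F_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $P=\langle m\rangle$ and $A=c\,\Z[1/m]$, an affine map conjugates $G(I;A,P)$ into $F_m=G([0,1];\Z[1/m],\langle m\rangle)$.
It is well known that $F_m$ embeds in $F$ \cite{Brown}: in a pair of $m$-ary trees, replace each caret by a fixed binary tree with $m$ leaves.

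Conversely, suppose that $G=G(I;A,P)$ embeds in $F$.
Since $A$ is dense, we may shrink $I$ so that its endpoints lie in $A$.
The elements $\beta_{x,y,b}$ then show that $G$ is coherent.

Fix $\lambda\in P$ with $\lambda>1$, and put $M=2\lambda+1+\lambda^2/(\lambda-1)$.
Translate by an element of $A$, and rescale by the inverse of a small positive element of $A$.
We may thus assume that $1\in A$ and that $I$ contains as large a neighbourhood of $0$ as we wish.
For $d\in A$ with $|d|\leq M$, let $h_d(x)=d+\lambda(x-d)$.
On $[-M,M]$, each of $h_d^{\pm1}$ agrees with an element of $G$, made from a map $\beta_{d,y,b}$ and its mirror image about $d$.
Below, these maps are only applied inside $[-M,M]$.

Let $h$ be given by Theorem \ref{conjugacy}, and call the images under $h$ of the standard intervals \emph{tiles}.
They have the following properties.
\begin{enumerate}
\item[(a)] Only finitely many tiles are longer than a given positive number.
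\item[(b)] Given finitely many of the maps $h_d^{\pm1}$, there is $\eta\in(0,1)$ such that they send each tile in $[-M,M]$ shorter than $\eta$ to a tile.
\item[(c)] Each $d\in A$ in the interior of $I$ is the left endpoint of arbitrarily short tiles.
\end{enumerate}
For (c), note that $d$ is the infimum of the support of an element of $G$, so $h^{-1}(d)$ is dyadic.

Fix $\xi\in A\cap(0,1)$. Choose $\eta$ as in (b) for $d=\xi$ and for all integers $d$ with $|d|\leq M$.
Let $T$ be a tile with left endpoint $0$ that is shorter than $\eta$.
For $|x|\leq\lambda$, let $d(x)$ be an integer nearest to $\lambda x/(\lambda-1)$.
Then $|d(x)|\leq M$ and $|h_{d(x)}(x)|\leq(\lambda-1)/2<\lambda$.

\medskip
\textbf{Step 1: $A\subseteq\Q$.}
The maps $h_0h_\xi^{-1}$ and $h_1h_0^{-1}$ are the translations by $(\lambda-1)\xi$ and $-(\lambda-1)$. Each first contracts and then expands.
By (b) and induction, $T+(\lambda-1)\{n\xi\}$ is a tile for every $n\geq0$, where $\{\cdot\}$ is the fractional part.
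By (a), $\xi$ is rational.
As $\xi$ was arbitrary, $A\subseteq\Q$. In particular $\lambda\in\Q$.

\medskip
\textbf{Step 2: $\lambda$ is an integer.}
Put $x_1=h_1(0)=1-\lambda$ and $x_{n+1}=h_{d(x_n)}(x_n)$, so that $|x_n|\leq\lambda$ for all $n$.
Apply $h_0^{-1}$ to $T$ a total of $N$ times, and then apply $h_1,h_{d(x_1)},\dots,h_{d(x_{N-1})}$ in turn.
All the intervals obtained lie in $[-M,M]$ and are no longer than $T$.
So the last one, $T+x_N$, is a tile.
By (a), two of the numbers
$$x_N=(1-\lambda)\bigl(\lambda^{N-1}+d(x_1)\lambda^{N-2}+\dots+d(x_{N-1})\bigr)$$
coincide. Thus the rational number $\lambda$ is a root of a monic integer polynomial, and is an integer.

\medskip
\textbf{Step 3: $A$ is a cyclic $\Z[1/\lambda]$-module.}
Let $x\in A\cap[0,1]$, and take a tile shorter than $\eta$ with left endpoint $x$.
Apply $h_{d(x)}$, and repeat with the new tile and its left endpoint until the length is at least $\eta$.
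This carries $x$ to the left endpoint of one of finitely many tiles, by a map $x\mapsto\lambda^nx+l$ with $l\in\Z$.
The finitely many endpoints that occur are rational. Let $N$ be a common denominator.
Then $A\subseteq N^{-1}\Z[1/\lambda]$, and $A$ is cyclic because $\Z[1/\lambda]$ is a principal ideal domain.

\medskip
By Step 2, every element of $P$ greater than $1$ is an integer.
So $P$ is discrete, and $P=\langle m\rangle$ for an integer $m\geq2$.
Step 3 with $\lambda=m$ completes the proof.
\end{proof}

\begin{remark}
Hyde and Moore \cite{HM} also asked whether the group generated by the conjugates of $F$ under all rational translations embeds in $F$.
It does not.
This group is locally minimal on $\R$, so Proposition \ref{conjprop} applies after compactifying the line.
It contains $F$, and every rational number is the infimum of the support of one of its elements.
If it embedded in $F$, the argument of Step 3, with $\lambda=2$ and $A=\Q$, would give $\Q\subseteq N^{-1}\Z[1/2]$ for some $N$.
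\end{remark}

\end{document}
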